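# Canonical connections on sub-Riemannian manifolds without constant symbol or equiregularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morimoto and Grong constructed a canonical connection on sub-Riemannian manifolds that are equiregular and have constant symbol. We remove both hypotheses. For each dimension, rank and bound on the step, we construct a finite-order operator that assigns to every sub-Riemannian structure a Riemannian extension and a compatible connection. Both are smooth across singular points. The main ingredient is a properness theorem for the action of diffeomorphisms on jets of sub-Riemannian structures. For equiregular structures with arbitrarily varying symbol, we also give explicit equations that determine a unique grading and connection.

## 1. Introduction

### 1.1. Notation

A sub-Riemannian structure on an $n$-manifold $M$ is a smooth bracket-generating subbundle $E\subset TM$ of rank $r$ with an inner product $g$. A *frame* is a local orthonormal frame $X=(X_1,\dots,X_r)$ of $E$. The structure is encoded by its cometric $q=\sum X_i\otimes X_i$. An *isometry* is a diffeomorphism preserving cometrics.

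For a word $I=(i_1,\dots,i_l)$ put $X_I=[X_{i_1},[\dots,X_{i_l}]]$. The structure has *step at most $s$* if the $X_I$ with $|I|\le s$ span $TM$.

A *natural operator of order $\nu$* assigns to each structure in a given class a tensor field, subbundle or connection. Its components at a point, in every coordinate system, must be one fixed smooth function of the $\nu$-jet of $q$ at that point. Such an operator is local and commutes with isometries.

The structure is *equiregular* if the spaces $E^k=\operatorname{span}\{X_I:|I|\le k\}$ are subbundles. In that case $\mathrm{gr}=\bigoplus \mathrm{gr}_k$, with $\mathrm{gr}_k=E^k/E^{k-1}$, has a fibrewise Lie bracket $b$. The *symbol* at $x$ is $(\mathrm{gr}_x,b_x,g_x)$. As in [G], we give $\mathrm{gr}_k$ inductively the quotient inner product under $b:(\Lambda^2\mathrm{gr})_k\to\mathrm{gr}_k$. The wedges $e_i\wedge e_j$, $i<j$, of an orthonormal basis are taken to be orthonormal.

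A *grading* is a splitting $TM=\bigoplus V_k$ with $E^k=V_1\oplus\dots\oplus V_k$. It identifies $TM$ with $\mathrm{gr}$. It therefore gives a Riemannian metric, a tensor $\mathbb T=-b$, the adjoint $\chi=b^*:TM\to\Lambda^2TM$, and the bundle $\mathfrak k=\bigoplus\mathfrak{so}(V_k)$. A connection is *graded* if it preserves this metric and each $V_k$. It is *strongly compatible* if moreover $\nabla\mathbb T=0$. We write $T$ and $R$ for its torsion and curvature.

### 1.2. Known results

Morimoto [M] constructed a canonical Cartan connection for equiregular structures with constant symbol. The main theorem of Grong [G] describes it as the unique grading and strongly compatible connection satisfying two explicit equations. Grong and Slovák [GS] found a more effective normalization under the same hypotheses.

Beyond constant symbol, Hladky [H] constructed a canonical complement and Riemannian extension for equiregular structures satisfying a nondegeneracy condition. Beschastnyi, Cattafi and Mestre [BCM] constructed groupoid analogues of Cartan connections for certain corank-one structures. They record the construction of a canonical Cartan connection for varying symbol as an open problem, going back to [M, Remark 4]. All these results assume equiregularity.

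### 1.3. New results

**Theorem A.** *Fix $n,r,s$. There is a natural operator of finite order that assigns to every sub-Riemannian structure of dimension $n$, rank $r$ and step at most $s$ a smooth Riemannian metric $\bar g$ with $\bar g|_E=g$.*

*Consequently every such structure has a natural complement $V$ of $E$, a natural smooth volume, and a natural connection preserving $E$, $V$ and $\bar g$. It also has a natural Cartan connection with structure group $O(r)\times O(n-r)$, whose isomorphisms are exactly the lifts of sub-Riemannian isometries.*

Neither equiregularity nor genericity is assumed. Every compact sub-Riemannian manifold has bounded step.

The metric comes from the integral formula (9). That formula involves choices made once for each $(n,r,s)$, and we do not claim that the operator is unique. Its order is obtained by compactness and is not explicit. In the equiregular case we do obtain explicit equations with a unique solution.

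**Theorem B.** *Every equiregular sub-Riemannian manifold has exactly one pair consisting of a grading and a graded connection such that*

$$\langle R(\chi v),D\rangle=\langle T(v,\cdot),D\rangle+\langle\nabla_v\mathbb T,\,D\cdot\mathbb T\rangle\qquad(v\in TM,\ D\in\mathfrak k),\tag{1}$$

$$\langle T(\chi v),w\rangle=-\langle T(v,\cdot),\mathbb T(w,\cdot)\rangle\qquad(v\in V_i,\ w\in V_j,\ j<i).\tag{2}$$

*The pair is smooth, depends on a finite jet of $q$, and is unchanged when $g$ is multiplied by a positive constant. The manifold is locally isometric to a Carnot group if and only if $T=\mathbb T$, $R=0$ and $\nabla\mathbb T=0$.*

Grong's equations are (1) and (2) for those $D$ with $D\cdot\mathbb T=0$. So our pair equals his whenever it satisfies $\nabla\mathbb T=0$.

Theorem A rests on the next result. For $N\ge s$, let $\mathcal J^N$ be the manifold of $N$-jets at $0\in\mathbb R^n$ of cometrics of rank $r$ and step at most $s$. Let $G^2$ be the group of 2-jets of diffeomorphisms fixing $0$.

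**Theorem C.** *There is $N=N(n,r,s)$ such that, for every compact $K\subset\mathcal J^N$, the set*
$$\{j_0^2\phi:\ j_0^Nq\in K\text{ and }j^N_0(\phi_*q)\in K\text{ for some }q\}$$
*is relatively compact in $G^2$.*

Three features of these statements cannot be avoided: Theorem B gives up strong compatibility, and the operator of Theorem A depends on $s$ and on the scale.

**Proposition D.**

1. *No natural connection on five-dimensional contact structures is strongly compatible whenever the symbol is constant.*
2. *For $n=3$, $r=2$, $s\ge3$, every natural Riemannian metric has order at least $s-1$.*
3. *For $n=3$, $r=2$, $s\ge3$, no natural complement of $E$ is invariant under constant rescaling of $g$.*

### 1.4. Results used

Let $H(p)=\frac12q(p,p)$, let $\Phi_t$ be its Hamiltonian flow on $T^*M$, and let $\exp_x=\pi\circ\Phi_1|_{T_x^*M}$. We use standard facts about minimizers from [ABB], in particular that every minimizer is normal or abnormal. We also use two theorems.

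**Agrachev's theorem** ([A], [ABB, Ch. 11]). *Let $M$ be complete and $x\in M$. Call $y$ a smooth point for $x$ if $y=\exp_xp$, where $p$ is a regular point of $\exp_x$ and $t\mapsto\exp_x(tp)$ is the unique minimizer from $x$ to $y$. The smooth points form an open dense set, and $d^2$ is smooth near $(x,y)$ for each of them.*

The minimizer to a smooth point is not abnormal, because $\exp_x$ factors through the endpoint map. Since a smooth image of a hyperplane has measure zero, we also have, for $\Omega\subset T_x^*M$:

$$\text{if }\exp_x(\Omega)\text{ has nonempty interior, then }\Omega\text{ spans }T_x^*M.\tag{3}$$

**Morimoto's proposition** ([M, Prop. 1]). *Let $\mathfrak n$ be a symbol and $\mathfrak g_0$ its algebra of graded derivations that are skew on $\mathfrak n_1$. Then the first Tanaka prolongation vanishes. That is, a linear map $f:\mathfrak n\to\mathfrak g_0\ltimes\mathfrak n$ that lowers degree by one and satisfies $f[v,w]=[fv,w]+[v,fw]$ is zero.*

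In Sections 2–6 all structures have dimension $n$, rank $r$ and step at most $s$.

## 2. Nilpotent models

Let $\mathfrak f$ be the free nilpotent Lie algebra of step $s$ on $e_1,\dots,e_r$, and let $\mathbb F$ be its Carnot group. The subalgebras $\mathfrak h\subset[\mathfrak f,\mathfrak f]$ of codimension $n$ in $\mathfrak f$ form a compact subset of a Grassmannian. They need not be graded.

For each such $\mathfrak h$, the *model* $M_{\mathfrak h}=e^{\mathfrak h}\backslash\mathbb F$ has a base point $o$ and a frame induced by the left-invariant fields $e_i$. These fields are independent, since they project to the coordinate fields of $\mathbb F/[\mathbb F,\mathbb F]$. Models are analytic, simply connected and complete, and their Hamiltonian flows are complete.

Call a frame *$k$-nilpotent at $x$* if both of the following hold:

- For $s<|I|\le k$ one can write $X_I(x)=\sum_{|J|\le s}c_JX_J(x)$ with all $|c_J|\le1/k$.
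- Some linear map $\xi:T_xM\to\mathbb R^r$ satisfies $\xi X_i(x)=e_i$, and $|\xi X_J(x)|\le1/k$ for $2\le|J|\le s$.

Model frames are $k$-nilpotent for all $k$.

Replace $X$ by $\rho X$ and $\xi$ by $\xi/\rho$, where $0<\rho\le1$. Then each $c_J$, and each $\xi X_J$ with $|J|\ge 2$, is multiplied by a factor at most $\rho$. So this rescaling preserves $k$-nilpotency. Moreover, any frame becomes $k$-nilpotent for small $\rho$. The threshold for $\rho$ is uniform when the $\max(k,s)$-jet of $X$ ranges over a compact set of jets of frames.

**Lemma 1.** *Let $X^{(k)}$ be $k$-nilpotent at $x_k$. Along a subsequence, there are charts centred at $x_k$ in which every Taylor coefficient of $X^{(k)}$ converges to that of a model frame in an analytic chart centred at $o$.*

*Proof.* We use the coordinates of Nagel, Stein and Wainger [NSW]. For a frame $X$ at $x$, choose brackets $Y_j=X_{I_j}$ with $|I_j|\le s$ that maximize $|Y_1\wedge\dots\wedge Y_n(x)|$. Take the chart $y\mapsto e^{\sum y_jY_j}(x)$. Then
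$$Y_j(0)=\partial_j,\qquad \sum y_jY_j=\sum y_j\partial_j .$$
By Cramer's rule, the components of $X_I(0)$ have absolute value at most $1$ for $|I|\le s$.

Bracket the second identity with a vector field $Z=\sum Z^j\partial_j$, and take the homogeneous Taylor part of degree $d\ge1$. This gives
$$d\,Z_{(d)}+\sum_jZ^j(0)(Y_j)_{(d)}=\sum_jy_j[Y_j,Z]_{(d-1)}-\sum_j\sum_{0<l<d}Z^j_{(l)}(Y_j)_{(d-l)}.$$
For $Z=Y_i$ the left side is $(d+1)(Y_i)_{(d)}$. Induct on $d$, treating first the $Y_i$ and then all other brackets. We find that every Taylor coefficient of every $X_I$ is a polynomial in finitely many of the vectors $X_J(0)$. The polynomial depends only on the words involved.

Pass to a subsequence on which the words $I_j$ are constant and $X^{(k)}_I(0)\to v_I$ for $|I|\le s$. For $|I|>s$ we have $X_I^{(k)}(0)\to v_I:=0$. Hence the frames converge coefficientwise to formal vector fields.

The Lie polynomials in these formal fields that vanish at $0$ form a subalgebra of the free Lie algebra. It has codimension $n$ and contains all terms of degree greater than $s$. It therefore defines a subalgebra $\mathfrak h\subset\mathfrak f$ of codimension $n$.

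The maps $\xi_k$ are bounded on the basis $\partial_j=Y_j(0)$. Any limit of them sends $v_i$ to $e_i$ and kills $v_J$ for $|J|\ge2$. Thus $\mathfrak h\subset[\mathfrak f,\mathfrak f]$.

In the chart of $M_{\mathfrak h}$ defined by the same words, the brackets at $0$ equal the $v_I$. By the polynomial formulas, the model frame has the limiting Taylor series. ∎

**Lemma 2.** *There is $m=m(n,r,s)$ such that, for every structure and every point $x$, the function $p\mapsto\det d_p\exp_x$ has nonzero $m$-jet at $p=0$.*

*Proof.* Otherwise there are structures and points $x_k$ for which the $k$-jet vanishes. This property is independent of coordinates. It is also unchanged by rescaling, since the exponential map of $\rho^2q$ is $p\mapsto\exp_x(\rho^2p)$. So we may assume that the $k$-th structure has a frame that is $k$-nilpotent at $x_k$.

The Taylor coefficients of $\exp_x$ are polynomials in those of $q$. By Lemma 1, $\det d\exp_o$ therefore has zero Taylor series on some model. It is analytic on all of $T_o^*M_{\mathfrak h}$, so it vanishes identically. This contradicts Agrachev's theorem. ∎

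At a single point, finiteness of the vanishing order is known from the existence of ample geodesics [ABR]. We fix $m$ from now on.

## 3. Natural charts

For a cometric $q$ near $0\in\mathbb R^n$, put $F(x,p)=\exp_xp$. Since $F(x,0)=x$, the matrix
$$S_q(p)=F_x(0,p)^{-1}F_p(0,p)$$
is defined for small $p$. It is a coordinate form of the Jacobi curve. Its Taylor coefficients are polynomials in those of $q$, and $\det S_q$ has nonzero $m$-jet.

Let $\phi(0)=0$ and $q'=\phi_*q$. Put $A=d\phi_0$ and $B(p)=\sum_lp_l\operatorname{Hess}_0\phi^l$. We have
$$F'(\phi(x),p)=\phi\big(F(x,d\phi_x^{T}p)\big).$$
Differentiating at $x=0$ gives $F'_xA=d\phi\,(F_x+F_pB)$ and $F_p'=d\phi\,F_pA^T$. Set $S(p)=S_q(A^Tp)$ and $S'(p)=A^{-1}S_{q'}(p)A^{-T}$. Then

$$S'=(1+SB)^{-1}S.\tag{4}$$

Thus $S-S'=SBS'$. Multiplying by adjugate matrices gives

$$(\det S\,\det S')\,B=\operatorname{adj}(S)\,(S-S')\operatorname{adj}(S').\tag{5}$$

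The scalar factor on the left has nonzero $2m$-jet, and $B$ is linear in $p$. So the $(2m+1)$-jet of (5) is an injective linear system for $B$. Choose $N_1\ge s$ such that $j_0^{2m+1}S_q$ depends only on $j_0^{N_1}q$. Solving the system by least squares shows:

$$j_0^2\phi\text{ is given by a continuous function of }(j_0^{N_1}q,\,j_0^{N_1}q',\,A)\in\mathcal J^{N_1}\times\mathcal J^{N_1}\times GL_n.\tag{6}$$

Let $\mathcal F\to M$ be the principal $G^2$-bundle of 2-jets at $0$ of local diffeomorphisms $\psi:\mathbb R^n\to M$. In coordinates on $M$, a point of $\mathcal F$ is $u=(x,u_1,u_2)$, where $\psi(v)=x+u_1v+\frac12u_2(v,v)+\cdots$.

Call a function of $q$ and $u$ *regular* if, for some $\nu$, it is a quotient of fixed polynomials in $(j^\nu_xq,u_1,u_2)$ whose denominator has no zero on $\mathcal J^\nu\times G^2$. Derivatives of regular functions in $x,u_1,u_2$ are regular.

**Proposition 3.** *To each structure and each $u\in\mathcal F$ one can assign a germ at $0$ of a diffeomorphism $\Psi^q_u:\mathbb R^n\to M$ with the following properties.*

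1. *$j_0^2\Psi^q_u=u$.*
2. *$\phi\circ\Psi_u^q=\Psi^{\phi_*q}_{\phi\circ u}$ for every diffeomorphism $\phi$.*
3. *The Taylor coefficients of $\Psi^q_u$ of positive degree are regular.*
4. *$\Psi^q_u$ is analytic if $q$ is analytic.*

*Proof.* For $u=j_0^2\psi$ put
$$c(u)=j_0^{2m+1}S_{\psi^*q}.$$
By (4), this is independent of the representative $\psi$. It is a regular function on $\mathcal F$, invariant under isometries. Its values lie in a fixed space of polynomials, which we give the Euclidean norm of the coefficients.

By (4) with $A=1$, the derivative of $c$ along a nonzero variation of $u_2$ is $-j_0^{2m+1}(SBS)$ with $B\ne0$. This is nonzero, because $\operatorname{adj}(S)\,SBS\operatorname{adj}(S)=(\det S)^2B$ has nonzero $(2m+1)$-jet. So $\partial c/\partial u_2$ is injective.

For $v\in\mathbb R^n$, consider the tangent vectors to $\mathcal F$ at $u$ of the form
$$(u_1v,\ u_2(v,\cdot),\ w),\qquad w\text{ arbitrary}.$$
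This affine space is intrinsic. It consists of the vectors that project to $\frac d{dt}\big|_{t=0}\,j_0^1\psi(tv+\cdot)$ in the linear frame bundle. Let $Z_v(u)$ be its unique element minimizing $|dc(\cdot)|$. By the least squares formula, $Z_v$ is linear in $v$ and has regular coefficients.

Define $\Psi^q_u(v)$ as the base point of $e^{Z_v}(u)$. Properties 2 and 4 follow from the construction. The Taylor term of degree $d$ is $(Z_v^dx)(u)/d!$. It is regular for $d\ge1$, and it equals $u_1v$ for $d=1$ and $\frac12u_2(v,v)$ for $d=2$. ∎

**Lemma 4.** *Let $q_k'=\phi_{k*}q_k$ with $\phi_k(0)=0$. Suppose that the Taylor series of $q_k$ and $q_k'$ at $0$ converge coefficientwise to those of analytic structures $q$ and $q'$, and that $d\phi_k(0)$ converges in $GL_n$. Then the Taylor series of $\phi_k$ converges coefficientwise to that of an analytic isometry germ from $q$ to $q'$.*

*Proof.* By (6), the jets $j_0^2\phi_k$ converge to some $u\in G^2$. By Proposition 3,
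$$\phi_k=\Psi^{q_k'}_{j_0^2\phi_k}\circ(\Psi^{q_k}_{\mathrm{id}})^{-1},$$
and its Taylor series converges to that of the analytic germ $\phi=\Psi_u^{q'}\circ(\Psi^q_{\mathrm{id}})^{-1}$. The analytic cometrics $\phi_*q$ and $q'$ have equal Taylor series, so they agree. ∎

## 4. Rigidity of the models

A *pair* $P=(X,X',x)$ consists of two frames of the same structure near $x$. Write $X'=aX$, where $a$ takes values in $O(r)$. For a word $I=(i_1,\dots,i_l)$ put
$$a_I(P)=(X_{i_1}\cdots X_{i_l}a)(x).$$
The rescaled pair $\rho P=(\rho X,\rho X',x)$ satisfies

$$a_I(\rho P)=\rho^{|I|}a_I(P).\tag{7}$$

A frame defines a norm on $T_x^*M$ by $|p|_X^2=\sum_{|I|\le s}\langle p,X_I(x)\rangle^2$. The *distortion* of $P$ is the least $C$ with $C^{-1}|\cdot|_X\le|\cdot|_{X'}\le C|\cdot|_X$.

A pair is *$k$-nilpotent* if both frames are $k$-nilpotent at $x$. A *model pair* is a pair $(X,\phi^*X',o)$, where $X,X'$ are model frames and $\phi:(M_{\mathfrak h},o)\to(M_{\mathfrak h'},o)$ is an analytic isometry germ.

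**Lemma 5.** *Let $P_k$ be $k$-nilpotent pairs of bounded distortion. There are a subsequence and a model pair $P$ such that $a_I(P_k)\to a_I(P)$ for all $I$.*

*Proof.* Apply Lemma 1 to both sequences of frames, and let $\phi_k$ be the transition between the two charts. Each frame norm is uniformly equivalent to the Euclidean norm of its own chart. Hence $d\phi_k(0)$ stays in a compact subset of $GL_n$, and Lemma 4 applies to a subsequence. The limiting frames are linearly independent, so the Taylor coefficients of the matrices $a$ converge as well. ∎

We next show that all model pairs have uniformly bounded distortion. This uses the global geometry of the models.

**Lemma 6.** *Every analytic isometry germ between models $M$ and $M'$ extends to an isometry $M\to M'$.*

*Proof.* Consider the space of all analytic isometry germs from $M$ to $M'$, with the sheaf topology. It is Hausdorff by analyticity. Let $\mathcal G$ be the component of the given germ. It has a sub-Riemannian structure for which the source and target maps $\sigma:\mathcal G\to M$ and $\tau:\mathcal G\to M'$ are local isometries.

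*The Hamiltonian flow of $\mathcal G$ is complete.* Let $\phi$ be an analytic isometry defined on a connected open set $U\subset M$, with cotangent lift $\hat\phi$. On $\mathbb R\times T^*U$ define the analytic maps
$$\alpha(t,\mu)=\Phi_t\mu,\qquad\beta(t,\mu)=\Phi'_t\hat\phi\mu .$$
Near $t=0$ we have $\beta=\hat\phi\circ\alpha$. Let $\theta,\theta'$ be the Liouville forms. By analyticity, the relations
$$\operatorname{rank}d(\pi\alpha,\pi\beta)\le n,\qquad\alpha^*\theta=\beta^*\theta',\qquad H\circ\alpha=H'\circ\beta$$
hold everywhere.

Both $\pi\alpha$ and $\pi\beta$ are submersions. By the first relation, near each $(t,\mu)$ there is a unique analytic diffeomorphism germ $\phi_{t,\mu}$ with $\pi\beta=\phi_{t,\mu}\circ\pi\alpha$. By the second, $\beta=\hat\phi_{t,\mu}\circ\alpha$ there. Since $\alpha$ is open and the Hamiltonians are quadratic on fibres, the third relation shows that $\phi_{t,\mu}$ is an isometry germ. So $t\mapsto\phi_{t,\mu}$ lifts the whole geodesic $\pi\Phi_t\mu$ to $\mathcal G$. This proves completeness.

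*The map $\sigma$ is a covering.* Given $y\in M$, choose a regular point $\mu$ of $\exp_y$ and put $x=\exp_y\mu$. Regularity means that $\Phi_{-1}(T_x^*M)$ is transverse to $T_y^*M$ at $\mu$. So there is a one-form $\omega$ on a neighbourhood $W$ of $y$ with $\exp_z\omega_z=x$ for all $z\in W$.

Following the flow of $\mathcal G$ from $\sigma^*\omega$ for time one gives a continuous map $\sigma^{-1}(W)\to W\times\sigma^{-1}(x)$ over $W$. Following it backwards from $\sigma^*\Phi_1(\omega_z)$ gives a continuous inverse. Thus $W$ is evenly covered.

The same argument applies to $\tau$. The models are simply connected, so $\sigma$ and $\tau$ are diffeomorphisms. Then $\tau\sigma^{-1}$ is the required extension. ∎

**Lemma 7.** *The distortion of model pairs is bounded by a constant depending only on $n,r,s$.*

*Proof.* Identify $T_o^*M_{\mathfrak h}$ with $\mathfrak h^\perp\subset\mathfrak f^*$. The frame norm is then the restriction of a fixed norm on $\mathfrak f^*$. By Lemma 6 and symmetry, it suffices to rule out a sequence of global isometries $\phi_k:(M_{\mathfrak h_k},o)\to(M_{\mathfrak h'_k},o)$ whose cotangent maps at $o$ satisfy $\|\phi_k^*\|\to\infty$.

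All limits below are taken along a fixed nonprincipal ultrafilter. Let $\mathfrak h$ and $\mathfrak h'$ be the limits of $\mathfrak h_k$ and $\mathfrak h_k'$. We first record two facts.

First, the distance in $M_{\mathfrak h}$ between the classes of $y,z\in\mathbb F$ is
$$d_{\mathfrak h}(y,z)=\min_{h\in e^{\mathfrak h}}d_{\mathbb F}(hy,z).$$
A minimizing $h$ is bounded in terms of $y$ and $z$. Hence $d_{\mathfrak h}(y,z)$ is jointly continuous in $(\mathfrak h,y,z)$.

Second, for a control $w\in L^2([0,1],\mathbb R^r)$, let $\gamma_w$ be the corresponding horizontal curve in $\mathbb F$ starting at the identity. Define $L_w:\mathfrak f^*\to L^2$ by
$$(L_wp)_i(t)=\langle p,\operatorname{Ad}_{\gamma_w(t)}e_i\rangle .$$
The flow of $\sum w_i(t)X_i$ is right translation by $\gamma_w(t)$. So the projection of $\gamma_w$ to $M_{\mathfrak h}$ equals $t\mapsto\exp_o(tp)$ exactly when $w=L_wp$. It is abnormal exactly when $L_w$ is not injective on $\mathfrak h^\perp$. If bounded controls $w_k$ converge weakly to $w$, then $\gamma_{w_k}\to\gamma_w$ uniformly, and so $L_{w_k}\to L_w$.

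Now let $y\in\mathbb F$. Let $w_k$ be the control of a constant-speed minimizer from $o$ to $[y]$ in $M_{\mathfrak h_k}$, and let $w_k'$ be the control of its image under $\phi_k$. Let $w,w'$ be the weak limits. By continuity of the distances and weak lower semicontinuity of the norm, $w$ gives a minimizer from $o$ to $[y]$ in $M_{\mathfrak h}$. Likewise $w'$ gives a minimizer in $M_{\mathfrak h'}$, whose endpoint we call $f(y)$.

We have $d(f(y),f(z))=d_{\mathfrak h}(y,z)$. Thus $f$ descends to a distance-preserving map $M_{\mathfrak h}\to M_{\mathfrak h'}$, which is open by invariance of domain. Let $\Sigma,\Sigma'$ be the sets of smooth points for the two base points. By Agrachev's theorem, $O=f(\Sigma)\cap\Sigma'$ is open and nonempty.

Suppose $f(y)\in O$. Then $L_w|_{\mathfrak h^\perp}$ and $L_{w'}|_{\mathfrak h'^\perp}$ are injective. Hence the corresponding maps for $w_k$ and $w_k'$ are uniformly bounded below, for $k$ in a set of the ultrafilter.

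For these $k$, the minimizer with control $w_k'$ is not abnormal, so $w_k'=L_{w_k'}p_k'$ for some covector $p_k'$. Since $\phi_k$ is an isometry, also $w_k=L_{w_k}\phi_k^*p_k'$. Therefore both $p_k'$ and $\phi_k^*p_k'$ are bounded. The limit $p'$ of $p_k'$ satisfies $w'=L_{w'}p'$, so $\exp_op'=f(y)$.

By (3), we can choose $n$ points of $O$ whose covectors $p'$ form a basis of $\mathfrak h'^\perp$. Thus $\phi_k^*$ is bounded on $n$ covectors that converge to a basis. This contradicts $\|\phi_k^*\|\to\infty$. ∎

**Proposition 8.** *Every model pair satisfies $a_I(P)=0$ for all $|I|\ge1$.*

*Proof.* The automorphism $\delta_t$ of $\mathfrak f$ with $\delta_te_i=te_i$ induces a diffeomorphism $M_{\mathfrak h}\to M_{\delta_t\mathfrak h}$. It carries $t^{-1}X$ to the model frame. Hence $kP$ is isomorphic to a model pair for every positive integer $k$.

By Lemmas 7 and 5, the sequence $a_I(kP)=k^{|I|}a_I(P)$ has a convergent subsequence. So $a_I(P)=0$. ∎

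In other words, an analytic isometry germ between models rotates the frames by a constant matrix. For Carnot groups this follows from the theorem that isometries are affine, due to Hamenstädt, Kishimoto, and Le Donne and Ottazzi; see [LO].

## 5. Proof of Theorem C

Put
$$\|P\|=\max_{1\le|I|\le s}|a_I(P)|^{1/|I|}.$$
By (7), $\|\rho P\|=\rho\|P\|$.

By the Leibniz rule, $X'_I$ is a combination of the $X_J$ with $|J|\le|I|$. The coefficients are universal polynomials in $a$ and its derivatives along $X$ of order less than $|I|$. The same holds with the frames exchanged, since $X=a^TX'$, and derivatives along $X'$ can be expanded in derivatives along $X$. Hence:

$$\text{a bound on }\|P\|\text{ gives a bound on the distortion of }P.\tag{8}$$

*There is $k_0$ such that every $k_0$-nilpotent pair has $\|P\|\le1$.* Otherwise take $k$-nilpotent pairs $P_k$ with $\|P_k\|>1$. The pairs $\|P_k\|^{-1}P_k$ are still $k$-nilpotent and have $\|\cdot\|=1$. By (8) and Lemma 5 there is a model pair with $\|P\|=1$. This contradicts Proposition 8.

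Put $N=\max(k_0,N_1)$, and let $K\subset\mathcal J^N$ be compact. The map $X\mapsto XX^T$, from injective $n\times r$ matrices to positive semidefinite matrices of rank $r$, has smooth local sections. So all structures with $N$-jet in $K$ have frames whose $N$-jets lie in one compact set of jets of frames. By Section 2, a single $\rho=\rho(K)>0$ makes all these frames $k_0$-nilpotent after rescaling.

Suppose that $q$ and $\phi_*q$ have $N$-jets in $K$. Choose such frames $X$ and $X'$ for them, and let $P=(X,\phi^*X',0)$. Then $\rho P$ is $k_0$-nilpotent, so $\|P\|\le1/\rho$. By (8), both $d\phi_0$ and its inverse are bounded in terms of $K$. By (6), $j_0^2\phi$ lies in a compact set depending only on $K$. ∎

## 6. Proof of Theorem A

We average over $\mathcal F$, in the spirit of Palais's construction of invariant metrics for proper actions [P]. Fix $N$ as in Theorem C.

**An exhaustion of $\mathcal J^N$.** Regard the columns $Q_1,\dots,Q_n$ of the matrix $q$ as vector fields. They generate the sections of $E$. For $\zeta=j_0^Nq$ put
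$$\Delta(\zeta)=\operatorname{tr}\big(\Lambda^rq(0)\big)\,\det\sum_{|I|\le s}Q_I(0)Q_I(0)^T,\qquad\eta(\zeta)=|\zeta|^2+\frac1{\Delta(\zeta)} .$$
Here $|\zeta|$ is the Euclidean norm of the Taylor coefficients. The polynomial $\Delta$ is positive on $\mathcal J^N$.

The sublevel sets of $\eta$ are compact. Indeed, a sequence in such a set has a subsequence converging to a jet $\zeta$ with $\Delta(\zeta)>0$. The value of $\zeta$ at $0$ is positive semidefinite of rank exactly $r$. Near this value such matrices form a closed submanifold, so $\zeta$ is the jet of a map into that submanifold. The second factor of $\Delta$ shows that the step is at most $s$.

**The metric.** For $u\in\mathcal F$ put $\mathcal E(u)=\eta\big(j_0^N((\Psi^q_u)^*q)\big)$. A fixed left Haar measure on $G^2$ induces an intrinsic measure $du$ on each fibre $\mathcal F_x$. Define

$$h_x^*=\int_{\mathcal F_x}u_1u_1^T\;e^{-\mathcal E(u)}\,du\ \in\ S^2T_xM .\tag{9}$$

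By Proposition 3, the integrand is independent of coordinates.

**Convergence and smoothness.** By Proposition 3, $\mathcal E$ is a regular function on $\mathcal J^\nu\times G^2$ for some $\nu\ge N$ depending only on $n,r,s$. Let $K\subset\mathcal J^\nu$ be a compact semialgebraic neighbourhood of a given jet. The map $\Psi^q_u$ carries $(\Psi^q_u)^*q$ to $q$ and has 2-jet $u$. So Theorem C shows that every set
$$\{\mathcal E\le t\}\cap(K\times G^2)$$
is compact.

If $f$ is regular, the maximum of $|f|$ on this set is a finite semialgebraic function of $t$. It therefore grows at most polynomially [BCR, §2.6]. It follows that $fe^{-\mathcal E}$ is bounded on $K\times G^2$ for every regular $f$. Apply this to $f\cdot(1+|u_1|^2+|u_2|^2)^l$ with $l$ large. We see that $fe^{-\mathcal E}$ has a Lebesgue-integrable majorant, uniformly over $K$.

The Haar density is a constant times an integer power of $|\det u_1|$. So, up to sign, the integrand of (9) and all its derivatives in the jet variables have the form $fe^{-\mathcal E}$ with $f$ regular. By dominated convergence, $h_x^*$ is a smooth function of $j_x^\nu q$. It is positive definite. Its inverse $h$ is thus a natural Riemannian metric of order $\nu$.

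**The remaining objects.** Let $V$ be the $h$-orthogonal complement of $E$, and put $\bar g=g\oplus h|_V$. The volume is that of $\bar g$. If $\bar\nabla$ is the Levi-Civita connection of $\bar g$, then
$$\nabla=\mathrm{pr}_E\bar\nabla\,\mathrm{pr}_E+\mathrm{pr}_V\bar\nabla\,\mathrm{pr}_V$$
preserves $E$, $V$ and $\bar g$.

Consider the bundle of $\bar g$-orthonormal bases adapted to $E\oplus V$. Its soldering form and the connection form of $\nabla$ together form a Cartan connection. Isometries preserve it by naturality. Conversely, an isomorphism preserves the soldering form, so it is the lift of a diffeomorphism preserving $E$ and $g$. ∎

**Corollary 9.** *Consider connected sub-Riemannian manifolds of step at most $s$.*

1. *Every distance-preserving homeomorphism is smooth and preserves $\bar g$. In particular, the distance-preserving homeomorphisms of $M$ form a Lie group acting properly.*
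2. *Two analytic structures have isometric germs at $x$ and $x'$ if and only if some linear isomorphism $T_xM\to T_{x'}M'$ matches $\bar g$, $\bar\nabla^kq$ and $\bar\nabla^k\bar R$ for all $k\ge0$. Here $\bar R$ is the curvature of $\bar g$.*

In the equiregular case, Capogna and Le Donne [CL] proved smoothness and the Lie property, and found invariant Riemannian extensions for compact subgroups.

*Proof.* (1) We use distance coordinates. Let $f:M\to M'$ be a distance-preserving homeomorphism, and fix $y\in M$. Conformal changes outside neighbourhoods of $y$ and $f(y)$ make both manifolds complete without changing distances near these points.

By Agrachev's theorem and (3), there are points $x_1,\dots,x_n$ near $y$ such that:

- each $x_i$ is a smooth point for $y$, and each $f(x_i)$ is a smooth point for $f(y)$;
- the initial covectors $p_i$ of the minimizers from $f(y)$ to $f(x_i)$ are independent.

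The functions $\frac12d(\cdot,f(x_i))^2$ have differentials $-p_i$ at $f(y)$, so they are smooth coordinates there. Their pullbacks $\frac12d(\cdot,x_i)^2$ are smooth near $y$. Hence $f$ is smooth, and likewise $f^{-1}$.

Since $f$ preserves lengths of curves, it preserves $q$, and therefore $\bar g$. The group in question is thus the closed subgroup of $\operatorname{Isom}(M,\bar g)$ preserving $E$.

(2) Necessity follows from naturality. Conversely, the listed tensors determine the Taylor series of $q$ in $\bar g$-normal coordinates. So some smooth germ $\phi$ satisfies $j^\infty(\phi_*q)=j^\infty q'$ at $x'$. Apply Lemma 4 to the constant sequence $\phi$. ∎

## 7. Proof of Theorem B

We follow the normalization scheme of Tanaka and Morimoto, with two changes. We replace the isometry algebra of the symbol, whose dimension may jump, by $\mathfrak k$. We also treat $\nabla b$ as a third component of the curvature.

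View a grading as an isomorphism $\iota:TM\to\mathrm{gr}$, and a graded connection as a connection on $\mathrm{gr}$. Such pairs exist by a partition of unity. Converting tangent arguments by $\iota$, put
$$\kappa=(d^\nabla\iota+b,\ R,\ \nabla b)=(T-\mathbb T,\ R,\ -\nabla\mathbb T).$$

The *weight* of a homogeneous tensor is the sum of the degrees of its arguments minus the degree of its value. Elements of $\mathfrak k$, and $b$ itself, have weight zero. Covariant differentiation raises weight by at least one. For sections $Y$ of $V_i$ and $Z$ of $V_j$, we have $\iota[Y,Z]=b(\iota Y,\iota Z)$ modulo degrees below $i+j$. Hence $\kappa$ has only positive weights.

**Change of pair.** Any other pair has the form
$$\iota'=(1+U)\iota,\qquad\nabla'=\nabla+\alpha\circ\iota,$$
where $(U,\alpha)$ is a section of $\mathrm{gr}^*\otimes(\mathrm{gr}\oplus\mathfrak k)$ with positive weights. These weights are at most $s$. Define a weight-preserving bundle map $\partial$ on such tensors by the three components
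$$\begin{aligned}
\partial_1(U,\alpha)(v,w)&=\alpha(v)w-\alpha(w)v+b(Uv,w)+b(v,Uw)-Ub(v,w),\\
\partial_2(U,\alpha)(v,w)&=-\alpha(b(v,w)),\\
\partial_3(U,\alpha)(v)&=\alpha(v)\cdot b .
\end{aligned}$$
If $(U,\alpha)$ has weights at least $k\ge1$, then

$$\kappa'\equiv\kappa+\partial(U,\alpha)\quad\text{modulo weights greater than }k.\tag{10}$$

To check this, start from
$$\begin{aligned}
d^{\nabla'}\iota'&=(1+U)\,d^\nabla\iota+\nabla U\wedge\iota+(\alpha\iota)\wedge(1+U)\iota,\\
R'&=R+\nabla\alpha\wedge\iota+\alpha(d^\nabla\iota)+\tfrac12[\alpha\iota,\alpha\iota],\\
\nabla'b&=\nabla b+(\alpha\iota)\cdot b .
\end{aligned}$$
Substitute $d^\nabla\iota=-b+(\text{positive weights})$, and apply $(1+U)^{-1}$ to the tangent arguments. A term has weight greater than $k$ if it contains a derivative of $(U,\alpha)$, two factors of $(U,\alpha)$, or one such factor and a component of $\kappa$. The remaining terms give (10).

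**The map $\partial$ is injective at every point.** Let $(U,\alpha)$ have weight $k\ge1$ and lie in the kernel. The equation $\partial_3=0$ says that $\alpha$ takes values in the algebra $\mathfrak g_0$ of the symbol at that point. The equations $\partial_1=\partial_2=0$ then say that $f=U+\alpha$ satisfies $f[v,w]=[fv,w]+[v,fw]$.

If $k=1$, then $f=0$ by Morimoto's proposition. If $k\ge2$, then $f$ vanishes on $\mathrm{gr}_1$ for reasons of degree. Since $\mathrm{gr}_1$ generates the symbol, again $f=0$.

Consequently $\partial^*\partial$ has a smooth inverse, however the symbol varies.

**There is a unique pair with $\partial^*\kappa=0$.** Suppose that $\partial^*\kappa$ vanishes in weights below $k$, and let $\kappa_k$ be the weight $k$ part of $\kappa$. Change the pair by $-(\partial^*\partial)^{-1}\partial^*\kappa_k$. By (10), $\partial^*\kappa$ now vanishes in weights up to $k$. After $s$ steps it vanishes entirely.

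If two solutions differed by $(U,\alpha)\ne0$, then by (10) its part of lowest weight would lie in $\ker\partial^*\partial=0$. This proves uniqueness.

Locally, the starting pair can be built from coordinates and finitely many derivatives of $q$. So the solution depends on a finite jet. Multiplying $g$ by $\lambda^2$ multiplies the inner product on tensors of weight $k$ by $\lambda^{-2k}$. This does not affect the condition $\kappa\perp\operatorname{im}\partial$.

**The equations.** Pairing $\kappa$ with $\partial(0,v^*\otimes D)$ gives
$$\langle T(v,\cdot),D\rangle-\langle R(\chi v),D\rangle+\langle\nabla_v\mathbb T,D\cdot\mathbb T\rangle .$$
Pairing it with $\partial(v^*\otimes w,0)$, where $v\in V_i$, $w\in V_j$ and $j<i$, gives
$$-\langle T(v,\cdot),\mathbb T(w,\cdot)\rangle-\langle T(\chi v),w\rangle .$$
In both cases we have replaced $T-\mathbb T$ by $T$, which is allowed because $\mathbb T$ has weight zero. So $\partial^*\kappa=0$ is equivalent to (1) and (2).

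**Flatness.** On a Carnot group, take the left-invariant grading and the connection making left-invariant fields parallel. This pair has $\kappa=0$, so it is the solution.

Conversely, let $\kappa=0$. Then local parallel vector fields span $TM$ and satisfy $[Y,Z]=-\mathbb T(Y,Z)$, which is again parallel. They form a Lie algebra isomorphic to the symbol. Since $E$ and $g$ are parallel, this identifies $M$ locally with the corresponding Carnot group. ∎

## 8. Proof of Proposition D

**(1)** Take the standard five-dimensional Heisenberg group, with metric $g_0$ and complex structure $J$ on $E$. For any $J$-invariant rank-two subbundle $L\subset E$, put
$$g_\varepsilon=g_0|_L\oplus(1+\varepsilon)g_0|_{L^\perp}.$$
Each $g_\varepsilon$ has constant symbol. For $\varepsilon>0$, the bundle $L$ is determined by the symbol: it is the real eigenspace of the Levi form for the eigenvalues of largest modulus. So a strongly compatible connection preserves $L$.

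Letting $\varepsilon\to0$, the connection assigned to $g_0$ preserves every such $L$. This is impossible, because a parallel subbundle is determined by one fibre.

**(2)** The frames $\partial_x,\ \partial_y+(\varepsilon x+x^{s-1})\partial_z$ have step at most $s$ for all $\varepsilon$. For $\varepsilon\ne0$, their $(s-2)$-jet at $0$ is that of the Heisenberg frame $\partial_x,\ \partial_y+x\partial_z$ pushed forward by $z\mapsto\varepsilon z$.

An operator of order at most $s-2$ would therefore give $\partial_z$ the length $C/|\varepsilon|$ at $0$, with $C>0$ fixed. This contradicts continuity at $\varepsilon=0$.

**(3)** Suppose that $V$ is such a complement. For the Martinet frame $X_1=\partial_x$, $X_2=\partial_y+\frac12x^2\partial_z$, write $V=\mathbb R(\partial_z+f_1X_1+f_2X_2)$. The dilations $(\lambda x,\lambda y,\lambda^3z)$ rescale $g$, so they preserve $V$. Hence the smooth functions $f_i$ are homogeneous of degree $-2$ under these dilations, and they vanish.

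Let $q_t$ have the frame $\partial_x,\ \partial_y+(x+\frac t2x^2)\partial_z$. For $t\ne0$, the map
$$(x,y,z)\mapsto(1+tx,\ ty,\ t^2z+ty/2)$$
carries this frame to $t$ times the Martinet frame and preserves $\mathbb R\partial_z$. So $V(q_t)=\mathbb R\partial_z$ for $t\neq0$, and by continuity also for $t=0$.

Now put $X=\partial_x$, $Y=\partial_y+x\partial_z$ and
$$W=\tfrac12y^2X+(z-xy)Y+\big(\tfrac12x^2y+\tfrac16y^3-xz\big)\partial_z .$$
Then $[W,X]=yY$ and $[W,Y]=-yX+\frac12x^2\partial_z$. Hence $\mathcal L_Wq_0=\frac d{dt}\big|_{t=0}q_t$. So the families $q_t$ and $(e^{tW})^*q_0$ agree to first order in $t$, and their complements at $0$ must do so too.

But $W(0)=0$, and the linear part of $W$ is $z\partial_y$. By naturality, the complement of $(e^{tW})^*q_0$ at $0$ is $\mathbb R(\partial_z-t\partial_y)$. This differs from $\mathbb R\partial_z$ to first order, a contradiction. ∎
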